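\documentclass[12pt]{amsart}

\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newcommand{\Cc}{\mathbb{C}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Ss}{\mathbb{S}}
\newcommand{\Bb}{\mathbb{B}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\defi}[1]{\emph{#1}}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\Re}{\mathop{\mathrm{Re}}\nolimits}
\renewcommand{\Im}{\mathop{\mathrm{Im}}\nolimits}

\newcommand{\grad}{\mathop{\mathrm{grad}}\nolimits}
\newcommand{\ord}{\mathop{\mathrm{ord}}\nolimits}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Jacobian curves and fibred links]{Fibred links of meromorphic functions without resolution of singularities}
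\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Bodin and Pichon which characterises the meromorphic germs in two variables whose link is fibred. It uses neither resolution of singularities nor the theory of graph manifolds. We also show that the companion statements, in more variables and at infinity, each need an extra hypothesis, and we prove corrected versions.
\end{abstract}

\maketitle

\section{Introduction}

By J.~Milnor's theorem \cite{M}, the argument of a holomorphic germ fibres the complement of its link in a small sphere. For a meromorphic function $f/g$ this may fail. A.~Bodin and A.~Pichon \cite{BP} studied the problem by combining two lines of work:
\begin{enumerate}
\item the study of the real germs $f\bar g$, and of the multilink $L_{f/g}=L_f\cup -L_g$, by A.~Pichon \cite{P} and by A.~Pichon and J.~Seade \cite{PS};
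\item the \defi{semitame} condition of A.~N\'emethi and A.~Zaharia \cite{NZ}, which for a polynomial in two variables characterises fibred links at infinity \cite{Bo}.
\end{enumerate}
Their central result is the characterisation restated as Theorem \ref{th:main} below, and our aim is to give a simpler proof of it. Our three theorems are numbered like the corresponding ones in the arXiv version of \cite{BP}. The definitions are recalled in Section \ref{sec:loc}.

We begin with the fibration theorem.

\begin{theorem}
\label{th:fib}
Let $f,g:(\Cc^n,0)\to(\Cc,0)$ be coprime holomorphic germs with $f/g$ semitame at the origin. For all small $\epsilon>0$ the Milnor map
$$\frac{f/g}{|f/g|}:\Ss^{2n-1}_\epsilon\setminus(L_f\cup L_g)\longrightarrow\Ss^1$$
is a submersion. It is a $C^\infty$ locally trivial fibration if $n=2$, and more generally if the set $\{fg=0\}$ has normal crossings outside the origin. For $n=2$ it is a fibration of the multilink $L_{f/g}$.
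\end{theorem}

In \cite[Theorem 1.1]{BP}, quoted in \cite[Corollary 4]{BPS}, the fibration is asserted for all $n$ with no hypothesis on $\{fg=0\}$. That assertion is false for every $n\geq3$: see Example \ref{ex:dim}.

\bigskip

The main theorem holds exactly as stated in \cite{BP}. In particular $f$ and $g$ need not be reduced.

\begin{theorem}[Bodin--Pichon, Pichon--Seade]
\label{th:main}
For coprime holomorphic germs $f,g:(\Cc^2,0)\to(\Cc,0)$ the following are equivalent:
\begin{enumerate}
\item the multilink $L_{f/g}$ is fibred;
\item $0$ is an isolated critical value of the germ $f\bar g$;
\item the Milnor map $f\bar g/|f\bar g|:\Ss^3_\epsilon\setminus L_{f/g}\to\Ss^1$ is a $C^\infty$ locally trivial fibration for all small $\epsilon$;
\item $f/g$ is semitame at the origin;
\item every $c\neq0,\infty$ is a generic value of the pencil $f-cg=0$.
\end{enumerate}
\end{theorem}

The difficulty is to draw an analytic conclusion from the topological hypothesis (1). The earlier proofs known to us \cite{P,PS,BP} resolve the singularities and apply the fibration criterion of D.~Eisenbud and W.~Neumann \cite{EN} for graph multilinks. They then interpret the resolution graph through the theory of Jacobian quotients \cite{Ma,LMW} or of dicritical divisors. Condition (4) is reached in \cite[Proposition 2.11]{BP} by appeal to the equivalence of several definitions of an atypical value.

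None of this is needed. We compare each condition with a sixth one: \emph{$f/g$ has no limit in $\Cc^*$ along a branch of the Jacobian curve of $(f,g)$.} The main step, Proposition \ref{prop:key}, computes one Euler characteristic in two ways. On the infinite cyclic cover of a curve $\{g=\eta\}$, consider the preimage of a long rectangle under $\log(f/g)$. If the link is fibred, this surface is a union of discs, because a free group contains no $\Zz^2$. If the sixth condition fails, the Riemann--Hurwitz formula gives it Euler characteristic at most $0$.

The other steps are short and use known ideas. The sixth condition was related to (2) in \cite{PS,PT,O} and to (5) in \cite{MM,Pl}; we include proofs, which use the same computations. Tori pulled back by $(f,g)$ appear in \cite{Ma,LMW}. The parametrisation in Lemma \ref{lem:B} is the one behind Zariski's discriminant criterion \cite{Z}. The computation along an arc in Theorem \ref{th:fib} is a shortened form of \cite[Lemma 4.4]{M} and \cite[Lemma 2.7]{BP}.

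\bigskip

The last section concerns links at infinity.

\begin{theorem}
\label{th:infty}
Let $f,g\in\Cc[x,y]$ be coprime, with $d=\max(\deg f,\deg g)\geq1$.
\begin{enumerate}
\item If $f/g$ is semitame at infinity, then on every large sphere the Milnor map is a fibration of the multilink $L_{f/g,\infty}$.
\item If $L_{f/g,\infty}$ is fibred, then any $c\in\Cc^*$ in the bifurcation set at infinity satisfies $\deg(f-cg)<d$.
\end{enumerate}
Hence, when the leading forms of $f$ and $g$ are not proportional, $L_{f/g,\infty}$ is fibred if and only if $f/g$ is semitame at infinity.
\end{theorem}

This equivalence is stated in \cite[Theorem 1.3]{BP} with no condition on the leading forms. Example \ref{ex:infty} shows that the condition cannot be dropped.

\section{Fibred links and the Jacobian curve:\\ the local case}
\label{sec:loc}

\subsection*{Multilinks and semitame germs}

Let $f,g:(\Cc^n,0)\to(\Cc,0)$ be coprime. We write
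$$G=f/g,\qquad Z=\{fg=0\},\qquad L=Z\cap\Ss^{2n-1}_\epsilon,\qquad \varphi=\frac{G}{|G|}=\frac{f\bar g}{|f\bar g|},$$
where $\Ss^{2n-1}_\epsilon$ bounds the closed ball $\Bb_\epsilon$ of small radius $\epsilon$ about $0$. Gradients are defined by $dG(v)=\langle v,\grad G\rangle$, with $\langle v,v'\rangle=\sum v_j\bar v'_j$.

\begin{definition}
Let $M(G)$ be the set of $z\notin Z$ with $\grad G(z)\in\Cc z$. The \defi{bifurcation set} $B\subset\Pp^1$ consists of $0$, $\infty$ and the limits of $G$ along sequences of $M(G)$ tending to $0$. The germ $G$ is \defi{semitame} if $B=\{0,\infty\}$.
\end{definition}

Suppose $n=2$. Near a point of $L$ we have $G=w^m$ for a holomorphic coordinate $w$ and an integer $m\neq0$. The \defi{multilink} $L_{f/g}$ is $L$, with its complex orientation and these multiplicities $m$. It is \defi{fibred} if some $C^\infty$ locally trivial fibration $\Ss^3_\epsilon\setminus L\to\Ss^1$ has the corresponding degree $m$ on each oriented meridian. The map $\varphi$ has these degrees, and the meridians generate $H_1(\Ss^3_\epsilon\setminus L)$. So $L_{f/g}$ is fibred if and only if $\varphi$ is homotopic to a fibration.

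\subsection*{The fibration theorem}

\begin{proof}[Proof of Theorem \ref{th:fib}]
Put $\theta=\Im\log G$. A point $z\notin Z$ is critical for $\theta$ on the sphere through $z$ exactly when $\grad\log G(z)=\lambda z$ with $\lambda\in i\Rr$. Clearing denominators shows that these points form a semianalytic set, which lies in $M(G)$. If it accumulates at $0$, the curve selection lemma gives an analytic arc in it,
$$p(\tau)=\mathbf a\tau^\alpha+\cdots,\qquad G(p(\tau))=c\tau^\beta+\cdots\qquad(\tau>0),$$
with $\mathbf a\neq0$, $c\neq0$ and $\alpha>0$. The identity $(\log G\circ p)'=\bar\lambda\langle p',p\rangle$ reads
$$\beta/\tau+O(1)=\bar\lambda(\tau)\,\alpha\|\mathbf a\|^2\tau^{2\alpha-1}\big(1+O(\tau)\big).$$
As $\lambda$ is purely imaginary, this forces $\beta=0$. Then $c\in B$, which is excluded. So $\varphi$ is a submersion on all small spheres.

Assume now that $Z\setminus\{0\}$ has normal crossings. Near a point of $L$ we can write $Z=\{w_1\cdots w_k=0\}$ and $G=w_1^{m_1}\cdots w_k^{m_k}$, with all $m_j\neq0$ (and $k=1$ if $n=2$). Small spheres are transverse to the strata of $Z$, so the $\Re w_j$ and $\Im w_j$ are part of a coordinate system on the sphere. Rotation of $w_1$ at speed $1/m_1$ is a smooth local vector field $\xi$, tangent to every local branch of $L$, with $d\theta(\xi)=1$ outside $L$. Near a point outside $L$, a field with $d\theta(\xi)=1$ exists because $\varphi$ is a submersion.

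Glue these fields by a partition of unity on the compact sphere. The resulting flow $h_\tau$ is complete, preserves $L$ and satisfies $\varphi\circ h_\tau=e^{i\tau}\varphi$. Hence $\varphi$ is a locally trivial fibration. For $n=2$ we have seen that it has the required degrees on the meridians.
\end{proof}

\textbf{Until the proof of Theorem \ref{th:main} is complete, $n=2$.}

\subsection*{The Jacobian curve and the bifurcation set}

The germ $\Phi=(f,g)$ is finite. Its degree $d$ is the intersection number $(f,g)_0$. Fix a proper representative
$$\Phi:V\longrightarrow\{(u,v) : |u|\leq a,\ |v|<b\},\qquad 0<b\ll a\ll1,$$
with $\Phi^{-1}(0)=\{0\}$. Let $J=f_xg_y-f_yg_x$, and let $\Delta=\Phi(\{J=0\})$ be the discriminant curve.

\begin{definition}
Let $\Lambda$ be the finite set of $c\in\Cc^*$ such that $G$ tends to $c$ along some branch of $\{J=0\}$ at $0$. Equivalently, the line $u=cv$ is tangent to $\Delta$.
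\end{definition}

If $K\subset\Cc^*\setminus\Lambda$ is compact, the cone $\{u/v\in K\}$ misses $\Delta$ in a punctured neighbourhood of $0$. So for small $\eta>0$ the map
\begin{equation}
\label{eq:cov}
\tag{$*$}
(G,g):\{z\in V : G\in K,\ 0<|g|\leq\eta\}\longrightarrow K\times\{0<|v|\leq\eta\}
\end{equation}
is an unramified covering with $d$ sheets. Its source shrinks to the origin as $\eta\to0$.

\begin{lemma}
\label{lem:B}
If $c\in\Cc^*\setminus\Lambda$, then $c\notin B$.
\end{lemma}

\begin{proof}
Take for $K$ a small disc about $c$. Each of the finitely many components of the covering \eqref{eq:cov} has an injective holomorphic parametrisation $p(t,s)$, with $t\in K$ and $s$ in a punctured disc, such that $G\circ p=t$ and $g\circ p$ is a power of $s$. Since $p\to0$ as $s\to0$, we have
$$p=s^kq,\qquad k\geq1,$$
where $q=(q_1,q_2)$ is holomorphic across $s=0$ and, say, $q_1(t,0)\not\equiv0$.

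We claim that $q(c,0)\neq0$. Otherwise, parametrise injectively a branch of $\{q_1=0\}$ at $(c,0)$. It does not lie in $\{s=0\}$, so $p=(0,s^kq_2)$ is injective on the punctured branch. But $s^kq_2$ vanishes there to order at least $2$, a contradiction.

For $(t,s)$ near $(c,0)$ with $s\neq0$ we therefore have
\begin{equation}
\label{eq:rad}
\tag{$**$}
\langle s\,\partial_sp,\,p\rangle=|s|^{2k}\big(k\|q\|^2+O(s)\big)\neq0 .
\end{equation}
On the other hand, $G\circ p=t$ shows that $\grad G(p)$ is non-zero and orthogonal to $\partial_sp$. So it is not a multiple of $p$, and $p\notin M(G)$.
\end{proof}

\subsection*{An obstruction to fibration}

\begin{proposition}
\label{prop:key}
If $L_{f/g}$ is fibred, then $\Lambda=\varnothing$.
\end{proposition}

\begin{proof}
Consider the infinite cyclic covering
$$Y=\{(z,w)\in(V\setminus Z)\times\Cc : G(z)=e^w\}$$
of $V\setminus Z$, and its part $Y_\epsilon$ over a small ball $\Bb_\epsilon\subset V$. For $0<\eta<b$, let $F$ be the Riemann surface $\{g=\eta\}\subset Y$. Two facts hold for every base point.

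\smallskip
(a) \emph{The group $\pi_1(Y_\epsilon)$ is free.} By the conic structure of $Z$, the space $Y_\epsilon$ retracts by deformation onto the covering of $\Ss^3_\epsilon\setminus L$ induced by $\varphi$ from $\Rr\to\Ss^1$. As $\varphi$ is homotopic to a fibration, this covering is the product of $\Rr$ with the fibre, which is an open surface.

\smallskip
(b) \emph{The map $\pi_1(F)\to\pi_1(Y)$ is injective.} Over $\{0<|v|<b\}$ the proper map $g$ is a submersion on $V$ and on the curve $\{f=0\}$, because $V$ is small. It is also a submersion on the boundary $\{|f|=a\}$, because $\Delta$ misses $\{|u|=a,\ 0<|v|<b\}$. By Ehresmann's theorem, $g$ fibres $V\setminus Z$, hence also $Y$, over the punctured disc. The punctured disc has $\pi_2=0$, which gives (b).

\smallskip
Suppose that $c\in\Lambda$. Choose a closed rectangle $Q\subset\Cc$ with $d$ different logarithms of $c$ in its interior, and with boundary disjoint from the discrete set $\exp^{-1}(\Lambda)$. For small $\eta$ put
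$$\Sigma=\{(z,w)\in F : w\in Q\}.$$
Then $w:\Sigma\to Q$ is a branched covering with $d$ sheets, unramified over $\partial Q$ by \eqref{eq:cov}. The Jacobian branch along which $G\to c$ meets $\{g=\eta\}$ at a critical point of $G|_{\{g=\eta\}}$, with critical value close to $c$. This point has at least $d$ lifts in $\Sigma$. By the Riemann--Hurwitz formula,
$$\chi(\Sigma)\leq d-d=0.$$

Now let $\gamma$ be a boundary circle of $\Sigma$. By \eqref{eq:cov}, the subset $\{w\in\partial Q,\ |g|=\eta\}$ of $Y$ is a finite covering of a torus, and it lies in $Y_\epsilon$ for small $\eta$. So $\gamma$ lies on a torus $T\subset Y_\epsilon$. By (a), the image of $\pi_1(T)$ in $\pi_1(Y_\epsilon)$ is cyclic. The winding number of $g$ is a non-zero homomorphism from this cyclic group to $\Zz$, so it is injective. Since $g$ is constant on $\gamma$, the loop $\gamma$ is null-homotopic in $Y_\epsilon$, and by (b) also in $F$.

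A null-homotopic simple closed curve on a surface bounds a disc \cite[Theorem 1.7]{Ep}. By the maximum principle for $\pm\Re w$ and $\pm\Im w$, the disc bounded by $\gamma$ in $F$ lies in $\Sigma$, so it is a component of $\Sigma$. Every component of $\Sigma$ has a boundary circle. Thus $\Sigma$ is a union of discs and $\chi(\Sigma)>0$, a contradiction.
\end{proof}

\subsection*{Critical values of $f\bar g$ and generic values of the pencil}

Condition (2) of Theorem \ref{th:main} means that, near the origin, $f\bar g$ has no critical point outside $Z$.

\begin{lemma}
\label{lem:crit}
Condition {\rm(2)} holds if and only if $\Lambda=\varnothing$.
\end{lemma}

\begin{proof}
A point outside $Z$ is critical when $\Re\big(\nu\,(df/f+\overline{dg/g})\big)=0$ there for some $\nu\in\Cc^*$. This says that $df/f=\kappa\,dg/g$ with $|\kappa|=1$, and in particular $J=0$. Along a parametrised branch of $\{J=0\}$ not contained in $Z$ we have $df/f=\kappa(\tau)\,dg/g$, where $\kappa$ is holomorphic and $\kappa(0)=\ord f/\ord g$. If the two orders differ, then $|\kappa|\neq1$ near $0$. If they agree, then $\kappa$ is constant or open, so $|\kappa(\tau)|=1$ for arbitrarily small $\tau\neq0$. Finally, they agree exactly when $G$ has a limit in $\Cc^*$ along the branch.
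\end{proof}

A value $c$ is \defi{generic} if the germ $f-cg=0$ is equisingular to $f-tg=0$ for all but finitely many $t$. Equisingular plane curves are those with the same embedded topological type, multiplicities of components included. They have the same Milnor number $\mu$, with $\mu=\infty$ for a non-reduced curve.

\begin{lemma}
\label{lem:pencil}
Condition {\rm(5)} holds if and only if $\Lambda=\varnothing$.
\end{lemma}

\begin{proof}
Suppose $\Lambda=\varnothing$ and let $c,c'\in\Cc^*$. Move $c$ to $c'$ by an isotopy of a compact annulus $K\subset\Cc^*$, fixed near $\partial K$. Lift it through \eqref{eq:cov}, keeping $g$ unchanged, and extend it by the identity. This gives a homeomorphism of $(\Cc^2,0)$ carrying $\{f=cg\}$ to $\{f=c'g\}$. Both curves are reduced, since \eqref{eq:cov} is unramified. So (5) holds.

For the converse we use the classical formula of Teissier and L\^e \cite{Te,Le}: if $h$ and $g$ are coprime and vanish at $0$, then $(h,\,h_xg_y-h_yg_x)_0=\mu(h)+(h,g)_0-1$. For $h=f-tg$ it gives
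$$\mu(f-tg)=1-d+\sum_\Gamma\ord_\Gamma(f-tg),$$
where $\Gamma$ runs over the branches of $J$, counted with multiplicity. For $t\in\Cc^*$ the term of index $\Gamma$ equals $\min(\ord_\Gamma f,\ord_\Gamma g)$, unless $G\to t$ along $\Gamma$, in which case it is larger. So no element of $\Lambda$ is generic.
\end{proof}

\subsection*{Summary}

\begin{proof}[Proof of Theorem \ref{th:main}]
Lemma \ref{lem:B}, Theorem \ref{th:fib}, the definition of a fibred multilink and Proposition \ref{prop:key} give, in this order,
$$\Lambda=\varnothing\ \Longrightarrow\ (4)\ \Longrightarrow\ (3)\ \Longrightarrow\ (1)\ \Longrightarrow\ \Lambda=\varnothing.$$
Lemmas \ref{lem:crit} and \ref{lem:pencil} add (2) and (5) to the list.
\end{proof}

\subsection*{A counterexample in three or more variables}

Milnor's vector field keeps $|G|$ away from $0$ and $\infty$ in finite time. For $n\geq3$ this does not stop a trajectory from reaching $\{f=g=0\}$, which now meets the sphere. The next example, built on Broughton's polynomial $x+x^2y$ \cite{Br}, shows that the fibration itself can fail.

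\begin{example}
\label{ex:dim}
Let $n\geq3$. Use coordinates $(x_0,x,y,w_1,\ldots,w_{n-3})$ and put $\sigma=\sum w_j^2$, so that $\sigma=0$ if $n=3$. Let
$$f=x_0^3+x_0^2x+x^2y+x_0\sigma,\qquad g=x_0^3 .$$
Then $G$ is homogeneous of degree $0$. On $\{x_0=1\}$ it equals $P=1+x+x^2y+\sigma$, which has no critical point. Euler's identity $\langle z,\grad G(z)\rangle=0$ shows that $\grad G$ vanishes on $M(G)$. Hence $M(G)=\varnothing$ and $G$ is semitame.

The argument of $x_0$ and the affine coordinates identify $\Ss^{2n-1}_\epsilon\setminus\{x_0=0\}$ with $\Ss^1\times\Cc^{n-1}$. Thus $\varphi^{-1}(\pm1)=\Ss^1\times E_\pm$, where $E_\pm=P^{-1}(\pm\Rr_{>0})$ are oriented manifolds. We compute their Euler characteristics $\chi_c$ with compact supports. Solving for $y$ identifies $E_\pm\cap\{x\neq0\}$ with $\Cc^*\times\Cc^{n-3}\times\Rr$, which contributes $0$. On $\{x=0\}$ the variable $y$ is free, and the conditions are $\sigma>-1$ and $\sigma<-1$ respectively. The cone $\{\sigma=0\}\subset\Cc^{n-3}$ has $\chi_c=1$. With $e=\chi(\{\sigma=1\})\in\{0,2\}$ we get
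$$\chi_c(E_+)=1-2e\neq-e=\chi_c(E_-).$$
By Poincar\'e duality $E_+$ and $E_-$ have different Betti numbers, and so do $\varphi^{-1}(1)$ and $\varphi^{-1}(-1)$. The Milnor map is therefore not a fibration, for any $\epsilon$.
\end{example}

\section{Fibred links and the polar curve:\\ the global case}

Let $f,g\in\Cc[x,y]$ be coprime, and let now $d=\max(\deg f,\deg g)\geq1$. The multilink $L_{f/g,\infty}$, the bifurcation set $B_\infty$ and semitameness at infinity are defined as in Section \ref{sec:loc}, using large spheres $\Ss^3_R$ and sequences of $M(G)$ tending to infinity.

Fix $c\in\Cc^*$ with $\deg(f-cg)=d$. After a unitary change of coordinates, each of $f$, $g$ and $f-cg$ has degree in $y$ equal to its total degree. The coefficient of $y^d$ in $f-tg$ then vanishes for at most one value of $t$, which is not $c$. For $t$ in a compact set avoiding this value and for $|x|$ large, the equation $G(x,y)=t$ has $d$ roots $y$, and they are uniformly $O(|x|)$.

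Let $\Lambda_\infty$ be the finite set made of this value, if it exists, and of the limits of $G$ along the branches at infinity of the polar curve $\{G_y=0\}$. Over a compact set $K\subset\Cc^*\setminus\Lambda_\infty$ the roots are simple for large $|x|$. So $(G,x)$ is an unramified covering with $d$ sheets over $K\times\{|x|\geq R\}$, for large $R$. This use of the polar curve is classical for polynomials \cite{Ha}. For rational functions it appears in \cite{Ng}, under the same condition on the degree.

\begin{lemma}
\label{lem:Binfty}
If $c\notin\Lambda_\infty$, then $c\notin B_\infty$.
\end{lemma}

\begin{proof}
Take for $K$ a small disc about $c$. Each component of the covering is parametrised by $p(t,s)=s^{-m}(1,q_2(t,s))$, with $m\geq1$ and $G\circ p=t$. The function $q_2=y/x$ is bounded, hence holomorphic across $s=0$. Now \eqref{eq:rad} holds with $k=-m$, and we conclude as in Lemma \ref{lem:B}.
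\end{proof}

\begin{proposition}
\label{prop:keyinfty}
If $L_{f/g,\infty}$ is fibred, then $c\notin\Lambda_\infty$.
\end{proposition}

\begin{proof}
Choose a closed annulus $A\subset\Cc^*$ going once around $0$, with $c$ in its interior and $A\cap\Lambda_\infty\subset\{c\}$. Choose a small closed disc $D$ about $c$ and a point $t_0\in\partial D$. As usual (see \cite{N}), we may replace $\Ss^3_R$ by the boundary of a bidisc $\{|x|\leq R,\ |y|\leq CR\}$ with $1\ll C\ll R$. Let $X$ be the complement of $Z$ in this boundary. Let
$$\ell\subset N_D\subset N_A\subset X$$
be the preimages of $t_0$, $D$ and $A$ under the restriction of $G$ to $\{|x|=R\}$. A tilde denotes the infinite cyclic covering defined by $\log G$. Homology has integer coefficients.

Since $\widetilde X$ is the product of $\Rr$ with an open surface, $H_1(\widetilde X)$ is free abelian and the higher groups vanish. As $\chi(X)=0$, the finitely generated $\Qq[\Zz]$-module $H_1(\widetilde X)\otimes\Qq$ is torsion. So $H_*(\widetilde X)$ is finitely generated. The boundary of $\widetilde N_A$ is a finite union of cylinders. By the Mayer--Vietoris sequence, $H_*(\widetilde N_A)$ is finitely generated too.

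The map $G:N_A\to A$ is a fibre bundle outside the interior of $D$. Retract $A$ onto the union of $D$ and a loop based at $t_0$. This shows that $\widetilde N_A$ has the homotopy type of $\ell\times\Rr$ with a copy of $N_D$ attached along $\ell\times\{j\}$ for each $j\in\Zz$. Hence $\bigoplus_{j\in\Zz}H_*(N_D,\ell)$ is finitely generated, that is,
$$H_*(N_D,\ell)=0.$$

Let $N$ be a component of $N_D$. Then $\ell\cap N$ is a single circle which generates $H_1(N)$. Also $H_2(N)=0$, so $\partial N$ is connected. The function $x$ fibres $N$ over a circle, and the fibre $\Sigma$ is a compact surface in the $y$-plane. As $x$ turns, $\Sigma$ moves by an isotopy of this plane, so the outer boundary curve of a component never becomes an inner one. Since $\partial N$ is connected, there are no inner curves. Thus $\Sigma$ consists of discs, say $r$ of them, and $N$ is a solid torus on whose core $x$ has degree $r$.

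The generator $\ell\cap N$ therefore meets $\Sigma$ in exactly $r$ points. So $G$ maps each of the $r$ discs onto $D$ with degree one, and $G_y$ does not vanish on $\Sigma$. This holds for every $N$ and all large $R$. Hence $G$ does not tend to $c$ along any polar branch.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:infty}]
The proof of Theorem \ref{th:fib} gives (1). The only change is that the arc comes from the curve selection lemma at infinity \cite{NZ}, so that $\alpha<0$. Proposition \ref{prop:keyinfty} and Lemma \ref{lem:Binfty} give (2).
\end{proof}

\begin{example}
\label{ex:infty}
Let $f=y-x^2+x$ and $g=y-x^2$. The pair $(f,g)$ is a polynomial automorphism of $\Cc^2$, and such automorphisms preserve links at infinity \cite{N}. So $L_{f/g,\infty}$ is the Hopf link with multiplicities $1$ and $-1$, which is fibred.

Here $G=1+x/g$, and $M(G)$ has equation $|x|^2+|y|^2+x^2\bar y=0$. It contains the circles
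$$x=re^{i\psi},\qquad y=-\rho e^{2i\psi},\qquad\text{where }\rho>1\text{ and }r^2=\frac{\rho^2}{\rho-1}.$$
As $\rho\to1$ these circles go to infinity, while $G=1-re^{-i\psi}/(\rho+r^2)$ tends to $1$. Thus $1\in B_\infty$, and $G$ is not semitame at infinity.

On such a circle write $\grad\log G=\lambda z$. Then
$$\bar\lambda\|z\|^2=\frac{xG_x+yG_y}{G}=\frac{r^3e^{-i\psi}}{(\rho+r^2)^2\,G}$$
winds around $0$, so $\lambda$ is purely imaginary at some point. The Milnor map thus has a critical point on every large sphere, although the link is fibred. So the question of M.~Hirasawa and L.~Rudolph \cite{HR} discussed in \cite{BP}, whether a fibred link at infinity is always fibred by its Milnor map, has a negative answer in general.
\end{example}

\end{document}
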